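\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\lA}{\underline A}
\newcommand{\uA}{\overline A}
\newcommand{\supp}{\operatorname{supp}}
\allowdisplaybreaks

\title{Invasion shapes for field-road models in stationary ergodic habitats, with straight or curved roads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
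The field-road model of Berestycki, Roquejoffre and Rossi couples a Fisher-KPP equation in a planar field with diffusion along its boundary. We determine the region invaded at large times when the field is an arbitrary stationary ergodic habitat with positive growth rate. For a straight road, we obtain the asymptotic shape in all directions, through a formula of Freidlin-G\"artner type with two generalized principal eigenvalues and two \emph{ordered} decay rates. The formula exhibits two effects which are absent from homogeneous fields. The shape may have flat sides and be strictly smaller than the one predicted by the linearized system. Also, a road may accelerate the invasion in oblique directions without accelerating it along itself. We then treat smooth curved roads and general initial regions, and describe the invasion by a variational principle over paths.
\end{abstract}

\section{Introduction}

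This paper studies how a road shapes a biological invasion in a heterogeneous landscape. The field is a smooth domain $\Omega\subset\R^2$, with points $z=(x,y)$, and the road is its boundary $\Gamma$. The density $v$ in the field has diffusivity $d$ and a KPP growth term $f(z,v)$. The density $u$ on the road has diffusivity $D$. Individuals leave the road at rate $\mu$ and join it at rate $\nu$. These four constants are positive. With $s$ the arclength and $N$ the outward normal, the system reads
\begin{equation}\label{sys}
\begin{cases}
\partial_tu-D\partial_{ss}u=\nu v-\mu u,&t>0,\ z\in\Gamma,\\
\partial_tv-d\Delta v=f(z,v),&t>0,\ z\in\Omega,\\
d\,\partial_Nv=\mu u-\nu v,&t>0,\ z\in\Gamma.
\end{cases}
\end{equation}
The growth rate $a(z)=f_v(z,0)$ may be periodic with respect to any lattice, almost periodic, or random. We ask which part of the landscape is occupied at a large time.

The model is due to Berestycki, Roquejoffre and Rossi \cite{BRR1}. For a homogeneous half-plane, they found that the speed along the road exceeds the KPP speed exactly when $D>2d$. In \cite{BRR2} they determined the whole shape of expansion. It is strictly convex, it is the shape given by the linearized system, and for $D>2d$ it is larger than Huygens' principle predicts. Henderson and Lam \cite{HL} explained these facts by a Hamilton-Jacobi equation and a control problem. They also treated homogeneous cones, first studied by Ducasse \cite{Du}.

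For heterogeneous problems, Giletti, Monsaingeon and Zhou \cite{GMZ} obtained the speed along a straight road with periodic exchange rates. Zhang \cite{Z}, whose work is our starting point, obtained this speed and the associated pulsating fronts when $f$ is periodic along the road and independent of the distance to it. Persistence and generalized principal eigenvalues were studied in \cite{Af,BDR}, and propagation in cylinders in \cite{BGT}. We know of no earlier shape theorem for a heterogeneous field, even in the setting of \cite{Z}. Nor do we know of a description of the invaded region for general curved roads, even in a homogeneous field.

Without a road, the periodic shape theorem goes back to G\"artner and Freidlin \cite{GF}; for random media see \cite{LS,BN,Zl}. Effective conditions on defects have been derived for first-order Hamilton-Jacobi equations in periodic media \cite{AL} and in one-dimensional random media \cite{FFI}. In first-passage percolation with different laws in two half-spaces, the limit shape is a convex hull \cite{ADS}.

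Three obstacles arise in our setting. First, there is no periodicity cell, so the truncated eigenvalue problems of \cite{GMZ,Z} are not compact. Second, away from the road the answer is in general given neither by the linearized system nor by a convex hull. Third, a curved road is not invariant under translations, so no subadditive theorem applies to it. Its pieces cannot be studied separately either, because the population can bypass them through the field.

We work with the heat kernel of the linearized system. For a straight road we use the subadditive method, in the form developed for random potentials and viscous Hamilton-Jacobi equations \cite{Sz,KRV,AT}. The saturation of the density is accounted for by a min-max over paths, of the kind known for slowly varying media \cite{Fr,ES,FL}. The main new argument concerns curved roads. We show that a suitably tilted Green function cannot reach a new maximum along the road at a point where the habitat is typical (Lemma \ref{record}).

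\section{Hypotheses and main results}

Fix $0<m\le M$, $\delta_0\in(0,1)$ and $C_0>0$. Let $\mathcal A$ be the set of functions $a:\R^2\to[m,M]$ with $\delta_0$-H\"older seminorm at most $C_0$. It is compact for local uniform convergence. A \emph{stationary ergodic habitat} is a Borel probability $\PP$ on $\mathcal A$ which is invariant and ergodic under the translations $T_\zeta a=a(\zeta+\cdot)$, $\zeta\in\R^2$. An almost periodic function in $\mathcal A$ defines one, namely the Haar measure on its hull.

We assume that $f_v$ is bounded in $C^{0,\delta_0}(\R^2\times[0,1])$ by a fixed constant, and that
\begin{equation}\label{kpp}
f(\cdot,0)=f(\cdot,1)=0,\qquad f_v(\cdot,0)=a,\qquad f_0(v)\le f(z,v)\le a(z)v\quad\text{for }v\in[0,1].
\end{equation}
Here $f_0\in C^1([0,1])$ is fixed, positive in $(0,1)$, with $f_0(0)=0<f_0'(0)$. Initial data are continuous and satisfy $(0,0)\le(u_0,v_0)\le(\nu/\mu,1)$.

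For a unit vector $e$, let $\Pi_e=\{z\cdot e^\perp>0\}$ be the half-plane to the left of the line $\R e$. We call $e$ an \emph{ergodic direction} if $\PP$ is ergodic under $(T_{se})_{s\in\R}$. If $\PP$ is mixing, all directions are ergodic. In general all but countably many are. Indeed, the spaces of mean-zero invariant functions for non-parallel directions are orthogonal in the separable space $L^2(\PP)$.

In the spirit of \cite{BN}, we define two generalized principal eigenvalues. For $\xi\in\R^2$, let
\[
H_f(\xi)=\inf\big\{E:\ \exists\,\psi\in C^2(\R^2),\ \psi>0,\ d\Delta\psi+a\psi\le E\psi,\ \ln\psi(z)=-\xi\cdot z+o(|z|)\text{ at infinity}\big\}.
\]
For $p\in\R$, let $H_e(p)$ be the infimum of those $E$ for which there is a positive classical solution $(\phi,\psi)$ of
\[
\begin{cases}
D\phi''+\nu\psi-\mu\phi\le E\phi,\qquad d\,\partial_N\psi\ge\mu\phi-\nu\psi&\text{on }\R e,\\
d\Delta\psi+a\psi\le E\psi&\text{in }\Pi_e,\\
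\ln\phi(se)=-ps+o(|s|)&\text{as }|s|\to\infty.
\end{cases}
\]
We first consider the upper half-plane $\Pi=\Pi_{e_1}$, and write $H_r=H_{e_1}$.

\begin{theorem}\label{shape}
Let $\Omega=\Pi$. For $\PP$-almost every $a$, the functions $H_f$ and $H_r$ are finite, even and convex. The first is deterministic, and so is the second if $e_1$ is ergodic. For $n\in\R^2\setminus\{0\}$ set
\begin{equation}\label{formula}
c(n)=\inf_{0<\alpha\le\beta}\max\Big\{\frac{H_f(\alpha n)}{\alpha},\frac{H_r(\beta n_1)}{\beta}\Big\},
\qquad W=\{z\in\overline\Pi:\ z\cdot n\le c(n)\text{ for all }n\neq0\}.
\end{equation}
Then, for every $f$ satisfying \eqref{kpp}, every nontrivial compactly supported initial datum and every $\eta\in(0,1)$, the following hold as $t\to+\infty$:
\begin{enumerate}[(i)]
\item $(u,v)\to(0,0)$ uniformly outside $(1+\eta)tW$;
\item $(u,v)\to(\nu/\mu,1)$ uniformly in $(1-\eta)tW$.
\end{enumerate}
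The speed along the road, in both directions, is $c_r=\min_{p>0}H_r(p)/p$. These conclusions hold for every almost periodic $a\in\mathcal A$, with no exceptional set.
\end{theorem}

In the setting of \cite{Z}, $-H_r$ is the generalized principal eigenvalue constructed there (Remark \ref{strips} below), and $c_r$ is the speed found there.

The constraint $\alpha\le\beta$ is the essential feature of \eqref{formula}. Let
$W_f=\{z\in\R^2:\xi\cdot z\le H_f(\xi)\text{ for all }\xi\}$
be the shape in the plane without a road. Dropping the constraint gives the convex hull of $W_f\cap\overline\Pi$ and $[-c_r,c_r]\times\{0\}$, which is Huygens' principle. Imposing $\alpha=\beta$ gives the shape $W_{\rm lin}$ in which solutions of the linearized system grow. The true shape lies between the two. In a homogeneous field, $W=W_{\rm lin}$, and the road changes the shape only if it changes the speed along itself \cite{BRR2,HL}. Both properties fail in periodic habitats.

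\begin{theorem}\label{examples}
Let $\Omega=\Pi$, $d>0$ and $f(z,v)=a(z)v(1-v)$.
\begin{enumerate}[(i)]
\item For every $D>2d$ and $\mu,\nu>0$, there is a smooth positive periodic function $a=a(y)$ for which $W\subsetneq W_{\rm lin}$. Moreover, $\partial W$ contains a nontrivial straight segment which leaves the road at $(c_r,0)$ and ends on $\partial W_f$.
\item Let $a_0$ be any smooth, positive, nonconstant periodic function on $\R$. There are a unit vector $e_0$ and $D,\mu,\nu>0$ such that, for $a(z)=a_0(z\cdot e_0)$,
\[
W\cap\Gamma=W_f\cap\Gamma\qquad\text{and yet}\qquad W\supsetneq W_f\cap\overline\Pi.
\]
\end{enumerate}
\end{theorem}

We turn to curved roads. A connected open set $\Omega$ is \emph{admissible} if, in a disc of fixed radius around each boundary point, it is in suitable orthonormal coordinates the epigraph of a function with uniformly bounded $C^4$ norm. It may be unbounded, and $\Gamma$ may have several components. Let $e(z)$ be the unit tangent at $z\in\Gamma$ which has $\Omega$ on its left. We assume that
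\begin{equation}\label{erg}
e(z)\text{ is an ergodic direction for almost every }z\in\Gamma.
\end{equation}
This holds for every road if the habitat is mixing or homogeneous. It holds for every habitat if the curvature of $\Gamma$ is nonzero almost everywhere.

Let $(u^\eps,v^\eps)$ solve \eqref{sys} in the large domain $\Omega/\eps$; the habitat is not rescaled. We say that the initial data \emph{concentrate} on a nonempty compact set $G\subset\overline\Omega$ if two conditions hold. Their supports, multiplied by $\eps$, lie in an $o(1)$ neighborhood of $G$. Each point of $G$ is a limit of points $\eps z_\eps$ such that the initial mass within distance $1$ of $z_\eps$ is at least $e^{-o(1/\eps)}$.

Let $L_f$ and $L_e$ be the Legendre transforms of $H_f$ and $H_e$. We shall see that $H_e$ is deterministic for ergodic $e$, and that $e\mapsto H_e(0)$ extends from the ergodic directions to a continuous function $\Lambda$ on the circle. Put
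\begin{equation}\label{lagr}
L(z,V)=\begin{cases}
L_f(V),&z\in\Omega,\\
L_{e(z)}(V\cdot e(z)),&z\in\Gamma,\ e(z)\text{ ergodic},\ V\neq0\text{ tangent to }\Gamma,\\
-\Lambda(e(z)),&z\in\Gamma,\ V=0.
\end{cases}
\end{equation}
Along any $H^1$ path in $\overline\Omega$, one of these cases occurs at almost every time. Define
\begin{equation}\label{I}
I(t,z)=\inf\Big\{\max_{0\le\tau\le t}\int_\tau^tL(\gamma,\dot\gamma)\,ds:\ \gamma\in H^1([0,t];\overline\Omega),\ \gamma(0)\in G,\ \gamma(t)=z\Big\}.
\end{equation}

\begin{theorem}\label{curved}
Let $\Omega$ be admissible and satisfy \eqref{erg}, and let the initial data concentrate on $G$. Then, in probability as $\eps\to0$ and uniformly with respect to $f$ satisfying \eqref{kpp}:
\begin{enumerate}[(i)]
\item $-\eps\ln u^\eps(t/\eps,z/\eps)$ and $-\eps\ln v^\eps(t/\eps,z/\eps)$ converge to $I(t,z)$, locally uniformly in $(0,\infty)\times\Gamma$ and $(0,\infty)\times\overline\Omega$ respectively;
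\item $(u^\eps,v^\eps)(t/\eps,z/\eps)$ converges locally uniformly to $(0,0)$ in $\{I>0\}$, and to $(\nu/\mu,1)$ in the interior of $\{I=0\}$ relative to $(0,\infty)\times\overline\Omega$.
\end{enumerate}
If the habitat is almost periodic, these limits hold for every $a$ in the hull.
\end{theorem}

These results locate the front at the leading order. They give no rate of convergence and do not describe its profile.

\medskip
\noindent{\bf Outline of the paper.} Section \ref{prelim} contains kernel estimates and a deterministic reduction of the nonlinear problem to the computation of local costs. Theorems \ref{shape} and \ref{examples} are proved in Section \ref{straight}, and Theorem \ref{curved} in Section \ref{bent}.

\section{Preliminaries}\label{prelim}

\subsection{The heat kernel of the linearized system}

Let $\Omega$ be admissible; we allow $\Omega=\R^2$, with no road. We regard $w=(w_r,w_f)=(\mu u/\nu,v)$ as one function on the disjoint union $X=\Gamma\sqcup\overline\Omega$. Points of the first part are \emph{road points}. A point of $X$ and its position in $\overline\Omega$ are denoted by the same letter, so functions on $\overline\Omega$ are also functions on $X$. We write $\rho$ for the geodesic distance in $\overline\Omega$. We equip $X$ with Lebesgue measure in the field and $(\nu/\mu)\,ds$ on the road.

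The linearized system is $\partial_tw=\cL w$, where
\[
\cL w=\big(D\partial_{ss}w_r+\mu(w_f-w_r),\ d\Delta w_f+aw_f\big),\qquad d\,\partial_Nw_f=\nu(w_r-w_f)\ \text{ on }\Gamma.
\]
An inequality $\cL w\le Ew$ is understood to include $d\,\partial_Nw_f\ge\nu(w_r-w_f)$, and likewise with both signs reversed. The operator $-\cL$ is self-adjoint in $L^2(X)$, with quadratic form
\[
Q(w)=\int_\Omega\big(d|\nabla w_f|^2-aw_f^2\big)+\int_\Gamma\Big(\frac{\nu D}{\mu}|\partial_sw_r|^2+\nu(w_r-w_f)^2\Big)ds.
\]
Let $\lambda(\Omega,a)=\sup\{-Q(w):\|w\|_2=1\}$. The semigroup $S_t=e^{t\cL}$ is positive and satisfies $1\le S_t1\le e^{Mt}$. Its kernel $K(t,z,z')$ is symmetric. Well-posedness and comparison for \eqref{sys} are obtained as in \cite{BRR1}. For the linear system, comparison holds among functions of at most exponential growth, by the weighted energy estimate used below.

The constants in this section do not depend on $a\in\mathcal A$. They depend on $\Omega$ only through its admissibility constants, so they are uniform over the domains $\Omega/\eps$, $\eps\le1$.

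\begin{lemma}\label{kernel}
Write $\rho=\rho(z,z')$ and $\lambda=\lambda(\Omega,a)$.
\begin{enumerate}[(i)]
\item $K(t,z,z')\le C_\delta\, e^{Mt-\rho^2/(Ct)}$ if $t+\rho\ge\delta>0$, with $C$ independent of $\delta$. Also $K(t,z,z')\ge e^{-C(t+\rho^2/t)}$ if $t\ge1$.
\item If $w=K(\cdot,\zeta,\cdot)$, or if $w$ is a solution of the nonlinear problem with values in $[0,1]$, then
\[
w(t,z)\le e^{C(\tau+\rho^2/\tau)}\,w(t+\tau,z')\qquad\text{for }t,\tau\ge1.
\]
\item $K(t,z,z')\le Ce^{\lambda t}$ for $t\ge1$, and $t^{-1}\ln K(t,z,z)\to\lambda$ as $t\to\infty$.
\item If two domains coincide in a disc of radius $3r\ge3$, their kernels differ by at most $Ce^{2Mt-r^2/(Ct)}$ for $z,z'$ in the concentric disc of radius $r$.
\item If uniformly admissible domains converge locally in $C^3$ and the growth rates converge in $\mathcal A$, the kernels converge locally uniformly for $t>0$.
\end{enumerate}
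\end{lemma}

\begin{proof}
A solution of the linear system in a parabolic cylinder is bounded in a smaller one by a multiple of its $L^2$ norm. Indeed, the local energy inequality controls the trace of $w_f$ in $L^2$. The one-dimensional equation then bounds $w_r$, so that $w_f$ solves a Robin problem with bounded data. Local Schauder estimates follow.

For the upper bound in (i) we use Davies' method \cite{Da}. If $\theta$ is bounded and $\kappa$-Lipschitz for $\rho$, then multiplication by $e^\theta$ commutes with the exchange terms, and
\[
\frac{d}{dt}\|e^\theta w\|_2^2\le2\big(M+\max(d,D)\kappa^2\big)\|e^\theta w\|_2^2.
\]
Hence the $L^2$ norm of $S_t$ between two sets at distance $r$ is at most $e^{Mt-r^2/(4\max(d,D)t)}$. Now apply the local estimate in each variable, in cylinders of size depending on $\delta$. If $\rho\ge\delta/2$, first extend the kernel by zero to $t\le0$.

Between field points, $K$ dominates the heat kernel of $d\Delta$ with the condition $d\,\partial_Nv+\nu v=0$. That kernel satisfies the lower bound for $t\ge1/4$, by the Hopf lemma near the boundary and a chain of interior Harnack inequalities. Duhamel's formula for the road equation over a time $1/4$, used in each variable, extends the bound to road points.

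By (i), there is a fixed small $\delta$ such that
$K(\delta,\zeta',z)\le e^{C(\tau+\rho^2/\tau)}K(\delta+\tau,\zeta',z')$ for all $\zeta'$ and all $\tau\ge1$. Integration against $w(t-\delta,\zeta')$ gives (ii). In the nonlinear case we also use $e^{-Ms}S_sw(t')\le w(t'+s)\le S_sw(t')$.

The bound in (iii) follows from $S_t=S_{1/2}S_{t-1}S_{1/2}$. For compactly supported $w$ with $\|w\|_2=1$, Jensen's inequality gives $\langle S_tw,w\rangle\ge e^{-tQ(w)}$. Together with (ii), this yields the limit.

In (iv), the difference of the kernels solves the system in the large disc with zero initial value. On the lateral boundary it is bounded by (i), and we compare it with a multiple of $e^{Mt}$. Finally, (v) follows from (i), the local estimates and uniqueness.
\end{proof}

\begin{lemma}\label{trigger}
Let $w$ solve the nonlinear problem in $\Omega/\eps$, with $\eps$ small. For every $\eta>0$ there is $T_\eta$ with the following property. If $t_0\ge1$ and $w(t_0,z_0)\ge e^{-\ell}$, then $w(t,z_0)\ge1-\eta$ for all $t\ge t_0+C\ell+T_\eta$.
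\end{lemma}

\begin{proof}
Choose $R$ so that the principal Dirichlet eigenvalue of $-d\Delta$ in a disc of radius $R$ is less than $f_0'(0)/2$. Let $\varphi_R$ be the eigenfunction with maximum $1$. For a small fixed $\kappa>0$ and every $\theta>0$, the function $\min\{\theta e^{\kappa t},\kappa\}\varphi_R$ is a subsolution in any such disc contained in the field. Each point is at bounded distance from one of these discs. Two uses of Lemma \ref{kernel}(ii) thus give a constant $c_1>0$ such that
\[
w(t,z)\ge c_1\qquad\text{for }t\ge t_0+C\big(1+\ell+\rho(z,z_0)^2\big).
\]
If the lemma failed, a limit of translates would be an entire solution of a system of the same kind, with infimum in $[c_1,1)$. After a further limit of translates, the infimum is attained. If it is attained by $w_r$, the road equation shows that it is also attained by $w_f$. This cannot happen inside the field, since $f\ge f_0>0$ at that value. On the boundary it contradicts the Hopf lemma, since $d\,\partial_Nw_f=\nu(w_r-w_f)\ge0$ there.
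\end{proof}

\subsection{From local costs to the invaded region}

Fix an admissible $\Omega$, a sequence $\eps\to0$, and growth rates $a_\eps\in\mathcal A$. Let $K_\eps$ be the kernel for $(\Omega/\eps,a_\eps)$, and put
\[
A_\eps(t,z,z')=-\eps\ln K_\eps(t/\eps,z/\eps,z'/\eps).
\]
Lemma \ref{kernel}(ii) allows us to move the endpoints: for $t\ge\eps$ and $\tau\ge2\eps$,
\begin{equation}\label{move}
A_\eps(t+\tau,\zeta,\zeta')\le A_\eps(t,z,z')+C\Big(\tau+\frac{\rho(z,\zeta)^2+\rho(z',\zeta')^2}{\tau}\Big).
\end{equation}
Let $\lA\le\uA$ be the lower and upper half-relaxed limits of $A_\eps$ on $(0,\infty)\times\overline\Omega^2$, taken over both field and road points. By Lemma \ref{kernel}(i),
\begin{equation}\label{gauss}
\frac{\rho(z,z')^2}{Ct}-Mt\le\lA(t,z,z')\le\uA(t,z,z')\le C\Big(t+\frac{\rho(z,z')^2}t\Big).
\end{equation}
The semigroup identity gives
\begin{equation}\label{CK}
\begin{aligned}
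\uA(t+s,z,z')&\le\uA(t,z,\zeta)+\uA(s,\zeta,z')\quad\text{for all }\zeta,\\
\lA(t+s,z,z')&\ge\min_\zeta\big\{\lA(t,z,\zeta)+\lA(s,\zeta,z')\big\}.
\end{aligned}
\end{equation}
For the first line, restrict the integral to a unit ball. For the second, the Gaussian bound restricts it to a set of measure $O(\eps^{-2})$.

\begin{definition}\label{cost}
A function $L$ is a \emph{local cost} if there is a set $\cN\subset\Gamma$ of length zero with the following property. Suppose that $z\in\Omega$ and $V\in\R^2$; or that $z\in\Gamma$ and $V=0$; or that $z\in\Gamma\setminus\cN$ and $V$ is tangent. Then
\[
\lim_{h\to0}h^{-1}\lA(h,z_h,z_h')=\lim_{h\to0}h^{-1}\uA(h,z_h,z_h')=L(z,V)
\]
whenever $z_h=z-\theta_hhV+o(h)$ and $z_h'=z_h+hV+o(h)$ lie in $\overline\Omega$, with $\theta_h\in[0,1]$.
\end{definition}

\begin{proposition}\label{action}
If $L$ is a local cost, then $A_\eps$ converges locally uniformly to
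\begin{equation}\label{A}
A(t,z,z')=\min\Big\{\int_0^tL(\gamma,\dot\gamma)\,ds:\ \gamma\in H^1([0,t];\overline\Omega),\ \gamma(0)=z,\ \gamma(t)=z'\Big\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\gamma$ be an $H^1$ path from $z$ to $z'$. At almost every time, $(\gamma,\dot\gamma)$ is in one of the cases of Definition \ref{cost}. Indeed, $\dot\gamma$ is tangent almost everywhere on $\gamma^{-1}(\Gamma)$, and vanishes almost everywhere on $\gamma^{-1}(\cN)$. Put $h=2^{-k}t$, and let $\overline g_k$ be equal to $h^{-1}\uA(h,\gamma(ih),\gamma(ih+h))$ on $[ih,ih+h)$. Define $\underline g_k$ in the same way from $\lA$. Both sequences converge almost everywhere to $L(\gamma,\dot\gamma)$.

By \eqref{gauss}, $\overline g_k$ is dominated by the dyadic averages of $C(1+|\dot\gamma|^2)$, which converge in $L^1$. Thus \eqref{CK} gives $\uA(t,z,z')\le\lim\int\overline g_k=\int L(\gamma,\dot\gamma)$.

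Conversely, choose midpoints successively by the second line of \eqref{CK}. This defines $\gamma$ at dyadic times, with $\int\underline g_k\le\lA(t,z,z')$ for all $k$. By \eqref{gauss}, the sums $\sum_i|\gamma(ih+h)-\gamma(ih)|^2/h$ are bounded. Hence $\gamma$ extends to an $H^1$ path. Since $\underline g_k\ge-M$, Fatou's lemma gives $\int L(\gamma,\dot\gamma)\le\lA(t,z,z')$. Therefore $\lA=\uA=A$, and the minimum is attained.
\end{proof}

\begin{proposition}\label{nonlinear}
Assume that $A_\eps\to A$ locally uniformly, where $A$ is given by \eqref{A} with $L\ge-M$. Assume that the initial data concentrate on $G$. Then the limits (i) and (ii) of Theorem \ref{curved} hold along the sequence, with $I$ given by \eqref{I}, for any reaction terms satisfying \eqref{kpp} with $a=a_\eps$.
\end{proposition}

\begin{proof}
Let $0\le\underline I\le\overline I$ be the half-relaxed limits of $-\eps\ln w^\eps(t/\eps,z/\eps)$ for $t>0$. At $t=0$, define both to be $0$ on $G$ and $+\infty$ elsewhere. We claim that, for $t\ge0$ and $h>0$,
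\begin{align}
\underline I(t+h,z)&\ge\min_\zeta\{\underline I(t,\zeta)+A(h,\zeta,z)\},\label{low}\\
\overline I(t+h,z)&\le\max\{\overline I(t,\zeta),2Mh\}+A(h,\zeta,z)\quad\text{for all }\zeta.\label{up}
\end{align}
The first inequality follows from $w^\eps(t/\eps+s)\le S_sw^\eps(t/\eps)$, as in \eqref{CK}.

For the second, let $g=\min\{w^\eps(t/\eps),e^{-2Mh/\eps}\}$. Then $S_sg\le e^{-Mh/(2\eps)}$ for $s\le3h/(2\eps)$. Since $f(z,v)\ge(a_\eps(z)-Cv^{\delta_0})v$, for any $\eta>0$ and small $\eps$ the function $e^{-\eta s}S_sg$ is a subsolution during that time. Moreover, $g$ has mass at least $\exp(-[\max\{\overline I(t,\zeta),2Mh\}+o(1)]/\eps)$ in a unit ball at distance $o(1/\eps)$ from $\zeta/\eps$. This gives \eqref{up}.

Take $h=t/k$ and $t_i=ih$. Iterating \eqref{up} along a path from $G$ to $z$, we get
\[
\overline I(t,z)\le2Mh+\max_i\int_{t_i}^tL(\gamma,\dot\gamma).
\]
Letting $k\to\infty$ gives $\overline I\le I$. Next, iterate \eqref{low} backward from $\zeta_k=z$. We obtain points $\zeta_i$, with $\zeta_0\in G$, such that $\underline I(t,z)\ge\sum_{l\ge i}A(h,\zeta_l,\zeta_{l+1})$ for every $i$; here we used $\underline I\ge0$. Join these points by minimizers of \eqref{A}. Since $L\ge-M$, the resulting path gives $I(t,z)\le\underline I(t,z)+Mh$. This proves (i), and the convergence to zero in $\{I>0\}$.

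On a compact subset of the interior of $\{I=0\}$, we have $I(t-\tau,z)=0$ for a fixed small $\tau>0$. Thus $w^\eps((t-\tau)/\eps,z/\eps)\ge e^{-o(1/\eps)}$, and Lemma \ref{trigger} completes the proof of (ii).
\end{proof}

\section{Propagation with a straight road: Proofs of Theorems \ref{shape} and \ref{examples}}\label{straight}

\subsection{Effective Lagrangians and generalized principal eigenvalues}

In this section $a$ is fixed, and $\Omega$ is the plane or a half-plane $\Pi_e$. Set $Y=\R^2$ in the first case. In the second, let $Y=\R e$ be the set of road points.

\begin{lemma}\label{subadd}
For almost every $a$, there is an even convex function $L_Y$ on $Y$, with $|V|^2/C-M\le L_Y(V)\le C(1+|V|^2)$, such that
\begin{equation}\label{ldp}
A_\eps(t,z,z')\to tL_Y\Big(\frac{z'-z}t\Big)\quad\text{locally uniformly in }(0,\infty)\times Y^2.
\end{equation}
The function $L_Y$ is unchanged when $a$ is translated along $Y$. In an almost periodic habitat, \eqref{ldp} holds for every $a$ in the hull.
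\end{lemma}

\begin{proof}
For $t\ge3$, set $b(t,z,z')=C_1-\ln K(t-2,z,z')$. In the identity
$K(t+s-2,z,z'')=\int K(t-1,z,\zeta)K(s-1,\zeta,z'')\,d\zeta$,
restrict the integral to the unit ball around $z'$ and apply Lemma \ref{kernel}(ii). For $C_1$ large, this gives
\begin{equation}\label{b}
b(t+s,z,z'')\le b(t,z,z')+b(s,z',z''),
\end{equation}
in any admissible domain. By Kingman's theorem \cite{Kr}, the limit $\ell(t,z)=\lim_kk^{-1}b(kt,0,kz)$ exists almost surely, for all $t\ge3$ and $z\in Y$ with rational coordinates.

By \eqref{move}, for fixed $\zeta\in Y$ we have $b(kt+t,0,kz+z)\le b(kt,\zeta,\zeta+kz)+O(1)$. The same holds with the base points $0$ and $\zeta$ exchanged. Hence $\ell$ is invariant under $T_\zeta$. By stationarity, $k^{-1}b(ks,kz,kz+kz')$ then converges to $\ell(s,z')$ in probability, and \eqref{b} shows that $\ell$ is subadditive. It is also homogeneous under rational dilations, and obeys the bounds \eqref{gauss}. Hence it extends to a continuous function $tL_Y(z/t)$, with $L_Y$ convex.

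By Egorov's theorem, each of these countably many limits is uniform on a set $\cG$ of probability as close to $1$ as we wish. Apply the multiparameter ergodic theorem \cite{Kr} to boxes with a corner at the origin, and take differences. For almost every $a\in\cG$, the set $\{\zeta\in Y:T_\zeta a\in\cG\}$ has positive asymptotic density in the dilates of every rational box. So every $z\in Y$ is a limit of points $\eps\zeta_\eps$ with $T_{\zeta_\eps}a\in\cG$.

Now use \eqref{move} to compare $A_\eps$ near $(t,z,z')$ with its values at the base point $\eps\zeta_\eps$, for a rational displacement close to $z'-z$. A rational time slightly smaller than $t$ gives the upper bound in \eqref{ldp}, and a slightly larger one gives the lower bound. The symmetry of $K$ shows that $L_Y$ is even.

Finally, by comparison,
\begin{equation}\label{lip}
|A_\eps^a(t,z,z')-A_\eps^{a'}(t,z,z')|\le t\|a-a'\|_\infty.
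\end{equation}
In an almost periodic hull, sets of full measure are dense for the uniform norm. Thus \eqref{ldp} extends to the whole hull.
\end{proof}

For the rest of this section, $a$ is any growth rate for which \eqref{ldp} holds both in the plane and in $\Pi_e$. Denote the two limits by $L_f(V)$ and $L_e(c)=L_{\R e}(ce)$. By ergodicity $L_f$ is deterministic, and so is $L_e$ when $e$ is ergodic. Lemma \ref{eigen} will show that this notation agrees with that of Section 2.

For any admissible $\Omega$, convergence in the plane implies that the local cost at $z\in\Omega$ is $L_f(V)$. Indeed, for fixed $r$ and small $h$, the error $Ce^{(2Mh-r^2/(Ch))/\eps}$ in Lemma \ref{kernel}(iv) is negligible compared with the lower bound $e^{-Ch/\eps}$ for the kernels. On $\partial\Pi_e$, the local cost is $L_e(V\cdot e)$, by \eqref{ldp} and \eqref{move} with $\tau=o(h)$. Therefore Propositions \ref{action} and \ref{nonlinear} apply in $\Pi_e$.

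Paths parallel to the road and close to it show, by continuity of $A$, that $L_e(c)\le L_f(ce)$. Denoting Legendre transforms by a star, we get
\begin{equation}\label{dom}
L_e^*(p)\ge\min\{L_f^*(\xi):\xi\cdot e=p\}.
\end{equation}
Put $\cH(\xi)=L_f^*(\xi)$ in the plane, and $\cH(\xi)=\max\{L_f^*(\xi),L_e^*(\xi\cdot e)\}$ in $\Pi_e$.

\begin{lemma}\label{eigen}
Let $E>\cH(\xi)$. For every small $\eta>0$, there is $C_\eta$ such that
\begin{equation}\label{tilt}
S_t\big[e^{-\xi\cdot z+\eta|z|}\big]\le C_\eta\, e^{(E-\eta)t-\xi\cdot z+3\eta|z|}\qquad\text{for }t\ge0.
\end{equation}
There is a solution $\Psi$ of $(E-\cL)\Psi=e^{-\xi\cdot z}$ such that, for every $\eta>0$,
\begin{equation}\label{Psi}
C^{-1}e^{-\xi\cdot z}\le\Psi,\qquad\Psi+|\nabla\Psi|\le C_\eta\, e^{-\xi\cdot z+\eta|z|}.
\end{equation}
In the plane, the constants are uniform over any set of $a$ on which \eqref{ldp} is uniform. Finally, $H_f=L_f^*$ and $H_e=L_e^*$.
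\end{lemma}

\begin{proof}
By \eqref{A}, $A(t,\zeta,z)\ge\xi'\cdot(z-\zeta)-t\cH(\xi')$ for every $\xi'$. We deduce that, for $t\ge1$ and $|\xi'-\xi|\le1$,
\[
K(t,\zeta,z)\le C_\eta\exp\big(t\cH(\xi')-\xi'\cdot(z-\zeta)+\eta R\big),\qquad R=t+|z|+|\zeta|.
\]
Indeed, if $t/R$ is small in terms of $\eta$, or if $R$ is bounded, this follows from Lemma \ref{kernel}(i). Otherwise it follows from the locally uniform convergence of $A_\eps$, with $\eps=1/R$. Choose $\xi'=\xi+3\eta(z-\zeta)/|z-\zeta|$ and use $|\zeta|\le|z|+|z-\zeta|$. For small $\eta$, we get
\[
K(t,\zeta,z)e^{-\xi\cdot\zeta+\eta|\zeta|}\le C_\eta\, e^{(E-\eta)t-\xi\cdot z+3\eta|z|-\eta|z-\zeta|}.
\]
This gives \eqref{tilt} for $t\ge1$. For $t\le1$, use $S_t1\le e^M$ and Lemma \ref{kernel}(i).

Set $\Psi=\int_0^\infty e^{-Et}S_t[e^{-\xi\cdot z}]\,dt$. The bounds \eqref{Psi} follow from \eqref{tilt}, the lower bound for $K$, and the local estimates. Using $\Psi$ as a test function gives $H_f\le L_f^*$. It also gives $H_e(p)\le L_e^*(p)$, if $\xi$ is a minimizer in \eqref{dom}.

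Conversely, let $\varphi>0$ satisfy $\cL\varphi\le E'\varphi$. Then $S_t\varphi\le e^{E't}\varphi$, and Lemma \ref{kernel}(ii) gives $K(t,0,z)\le Ce^{E't}\varphi(z)$ for $t\ge1$. If $\varphi$ is a test function for $H_f(\xi)$, it follows that $L_f(V)\ge\xi\cdot V-E'$ for all $V$, that is, $L_f^*(\xi)\le E'$. The same argument applies on the road.
\end{proof}

\begin{remark}\label{strips}
By \eqref{tilt} and comparison, if $0\le\varphi\le Ce^{-\xi\cdot z}$ is nontrivial and $\cL\varphi\ge E'\varphi$, then $E'\le\cH(\xi)$. In the plane, this shows that $H_f$ is the usual periodic principal eigenvalue when $a$ is periodic. With the functions $e^{-\xi\cdot z}$ and $(e^{-ps},0)$, and with \eqref{dom}, we also obtain
\begin{equation}\label{bounds}
m+d|\xi|^2\le H_f(\xi)\le M+d|\xi|^2,\qquad \max\{m+dp^2,Dp^2-\mu\}\le H_e(p)\le M+\max(d,D)p^2.
\end{equation}
Thus the convex functions $H_e$ and $L_e$ are locally Lipschitz, uniformly in $e$.

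Suppose that $a$ is a periodic function of $x$ alone in the strip $0\le y\le R$. Let $\lambda_R(p)$ be the principal eigenvalue of \cite{Z} in that strip, with a Dirichlet condition at $y=R$. Its eigenfunction, multiplied by $e^{-px}$ and extended by zero, is a generalized subsolution with $E'=-\lambda_R(p)$. It is bounded by $Ce^{-\xi\cdot z}$ whenever $\xi_1=p$. Hence $H_r(p)\ge-\lambda_R(p)$. When $a=a(x)$ everywhere, \cite[Theorem 5.1]{Z} provides a positive $x$-periodic eigenfunction in $\Pi$ for the eigenvalue $\lim_R\lambda_R(p)$. So in that case $H_r(p)=-\lim_R\lambda_R(p)$.
\end{remark}

\subsection{The asymptotic shape}

\begin{proof}[Proof of Theorem \ref{shape}]
The half-plane is invariant under dilations, and a fixed initial datum concentrates on $G=\{0\}$. So Proposition \ref{nonlinear} applies, and we have to compute $I$. Write $L_r=L_{e_1}$ and $L_r^+=\max\{L_r,0\}$. For $z\in\R^2$, let
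\[
J(z)=\min\big\{\tau L_r^+(c)+(1-\tau)L_f(V):\ \tau\in[0,1],\ \tau ce_1+(1-\tau)V=z\big\}.
\]
This function is convex and superlinear, and $J(0)\le L_f(0)\le-m$. We claim that
\begin{equation}\label{IJ}
I(t,z)=t\max\{J(z/t),0\}\qquad\text{for }z\in\overline\Pi.
\end{equation}

By scaling, take $t=1$. Given a path from $0$ to $z$, let $\tau$ be its last time on the road. Let $ce_1$ and $V$ be its mean velocities before and after $\tau$. Then $\int_0^\tau L\ge A(\tau,0,\tau ce_1)=\tau L_r(c)$. By Jensen's inequality, $\int_\tau^1L\ge(1-\tau)L_f(V)$. Testing the maximum in \eqref{I} at the times $0$, $\tau$ and $1$ gives $I(1,z)\ge\max\{J(z),0\}$. Conversely, follow the road at speed $c$ for a time $\tau$, and then move with velocity $V$. This path stays in $\overline\Pi$, and its second part costs at most $L_f(V)$ per unit time, even if it lies on the road. This proves \eqref{IJ}.

The set $\widetilde W=\{J\le0\}$ is compact and convex, and contains $0$ in its interior. By Lagrange duality, its support function is $n\mapsto\inf_{\alpha>0}J^*(\alpha n)/\alpha$. Now $J^*(\xi)=\max\{H_f(\xi),(L_r^+)^*(\xi_1)\}$, and the minimax theorem gives
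\[
(L_r^+)^*(p)=\sup_c\min_{0\le\theta\le1}\big(pc-\theta L_r(c)\big)=\inf_{0<\theta\le1}\theta H_r(p/\theta).
\]
Setting $\beta=\alpha/\theta$, we find that the support function is $c(n)$. Hence $W=\widetilde W\cap\overline\Pi$. Statements (i) and (ii) follow from Proposition \ref{nonlinear} with $\eps=1/t$, the region $|z|\ge Ct$ being covered by Lemma \ref{kernel}(i).

Finally, $L_r(c)\le J(ce_1)\le L_r^+(c)$, by convexity and the inequality $L_r\le L_f(\cdot\,e_1)$. So the trace of $W$ on the road is $\{L_r\le0\}=[-c_r,c_r]$.
\end{proof}

The same computation gives $A(1,0,z)=J_{\rm lin}(z)$, where $J_{\rm lin}$ is defined with $L_r$ in place of $L_r^+$. Thus solutions of the linearized system behave like $e^{-tJ_{\rm lin}(z/t)+o(t)}$, and $W_{\rm lin}=\{J_{\rm lin}\le0\}\cap\overline\Pi$. The support function $c_{\rm lin}$ of $\{J_{\rm lin}\le0\}$ is given by \eqref{formula} with $\alpha=\beta$. The linearized system can build up an exponentially large population along the road and then release it into the field. The positive part in $J$ expresses that saturation forbids this.

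\subsection{Two effects of heterogeneity}

After rescaling space, we may assume $d=1$. For a periodic function $a_0$ of one variable, let $k(q)$ be the eigenvalue of $\psi\mapsto\psi''+a_0\psi$ for which $e^{qy}\psi(y)$ is positive and periodic. The function $k$ is even, convex and analytic. If $a(z)=a_0(z\cdot e_0)$, then
\[
H_f(\xi)=(\xi\cdot e_0^\perp)^2+k(\xi\cdot e_0).
\]
Let $\kappa>\max a_0$. The interval $[\sqrt{\kappa-\max a_0},\sqrt{\kappa-\min a_0}]$ is invariant under the backward flow of $r'=r^2-\kappa+a_0$. So this equation has a periodic solution with values in that interval. Taking $\psi=\exp(-\int r)$ and denoting means by brackets, we obtain
\begin{equation}\label{ric}
k(\langle r\rangle)=\kappa=\langle r^2\rangle+\langle a_0\rangle.
\end{equation}

\begin{proof}[Proof of Theorem \ref{examples}(i)]
\emph{Step 1. The habitat $a\equiv1$.} In this case, as in \cite{BRR1,HL}, $H_r$ is equal to $H_r^0(p)=1+p^2+q(p)^2$. Here $q(p)=0$ if $(D-1)p^2\le1$, and otherwise $q(p)>0$ solves
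\[
(D-1)p^2=1+q^2+\frac{\mu q}{\nu+q}.
\]
Indeed, $e^{-px}(1+q/\nu,e^{-qy})$ is a supersolution, and an exact solution when $q>0$; the lower bound follows from Remark \ref{strips}.

Since $D>2$, we have $q(1)>0$, and so $c_0:=\min_{p>0}H_r^0(p)/p>2$. Let $\bar p\in(0,1)$ be the smaller root of $1+p^2=c_0p$. Every minimizer $p^*$ satisfies $1+(p^*)^2\le c_0p^*$, so $p^*\ge\bar p$. Equality would force $q(\bar p)=0$. As $q$ is locally Lipschitz, we would then have $(H_r^0)'(\bar p)=2\bar p<c_0$, which contradicts minimality. Hence
\begin{equation}\label{gap}
p^*>\bar p\quad\text{for every minimizer }p^*\text{ of }H_r^0(p)/p.
\end{equation}

\emph{Step 2. Widely spaced stripes.} Let $a_j(y)\in[1/4,1]$ be smooth, even and $j^2$-periodic, with $a_j=1$ for $|y|\le j$ and $a_j=1/4$ for $j+1\le|y|\le j^2/2$. We have $H_r^j\le H_r^0$ by definition. Remark \ref{strips}, applied to the strip of width $j$, then gives $H_r^j\to H_r^0$.

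Next, $k_j(q)\ge q^2+1/4$ and $k_j(q)\ge k_j(0)\ge1-\pi^2/(4j^2)$. For fixed $\kappa>1$, the solution $r$ in \eqref{ric} approaches $\sqrt{\kappa-1/4}$ exponentially fast, in the backward direction, on the intervals where $a_j=1/4$. Thus $\langle r\rangle\to\sqrt{\kappa-1/4}$. Since $k_j$ is nondecreasing on $[0,\infty)$, we conclude that
\[
H_f^j(\xi)\to H_f^\infty(\xi):=\xi_1^2+\max\{1,\xi_2^2+1/4\}.
\]
Both convergences are locally uniform, by convexity.

\emph{Step 3. Conclusion.} Let $n=(p,\sqrt3/2)$ with $0<p<1$. The function $H_f^\infty(\alpha n)/\alpha$ has its unique minimum at $\alpha=1$, with value $1+p^2$. Also $1+p^2-c_0p$ changes sign at $\bar p$. By \eqref{bounds}, all minimizers below stay in a compact subset of $(0,\infty)$. Hence, for large $j$, there is $p_j\to\bar p$ such that $n=(p_j,\sqrt3/2)$ satisfies
\[
\min_{\alpha>0}\frac{H_f^j(\alpha n)}\alpha=c_r^jp_j=\min_{\beta>0}\frac{H_r^j(\beta p_j)}\beta.
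\]
The minimizers $\alpha$ tend to $1$. By \eqref{gap}, the minimizers $\beta$ stay above a constant larger than $1$. For large $j$, the constraint $\alpha\le\beta$ is therefore inactive, while there is no common minimizer. Thus $c(n)=c_r^jp_j<c_{\rm lin}(n)$.

The sets $\widetilde W$, $\{J_{\rm lin}\le0\}$ and $W_f$ are symmetric about the road, and $n_2>0$. So their support functions at $n$ are attained in $\overline\Pi$, and $W\subsetneq W_{\rm lin}$. The supporting line $z\cdot n=c(n)$ of $W$ contains $(c_r^j,0)$ and a point of $W_f\cap\overline\Pi\subset W$. These points are distinct, because $c_r^j>2$ and $W_f\subset\{|z|\le2\}$. The segment between them lies in $\partial W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}(ii)]
\emph{Step 1. The direction of the road.} For small $q$, consider the curve
\[
\xi(q)=\sqrt{k(q)-qk'(q)}\;e_0^\perp+q\,e_0.
\]
Along it, $\xi\cdot\nabla H_f(\xi)=H_f(\xi)=2k(q)-qk'(q)$. Suppose that this quantity is constant. Then $k(q)=k(0)+\sigma q^2$ on $\R$ for some $\sigma$, by analyticity. Letting $\kappa\to\infty$ in \eqref{ric} gives $k(q)-q^2\to\langle a_0\rangle$, whence $k(0)=\langle a_0\rangle$. This contradicts Rayleigh's formula, since $a_0$ is not constant.

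So there is a point $\xi^0$ of the curve at which $H_f$ has nonzero derivative along the curve. Orient the habitat so that $\nabla H_f(\xi^0)=c_fe_1$ with $c_f>0$. Then $H_f(\xi^0)=c_f\xi_1^0$ and $L_f(c_fe_1)=0$, so $W_f\cap\Gamma=[-c_f,c_f]\times\{0\}$. At $\xi^0$ we have
\[
\frac d{dq}\ln\frac{\xi_1^2}{H_f(\xi)}=\frac d{dq}\ln H_f(\xi)\ne0.
\]
We can therefore choose a nearby point $n$ of the curve and $D>0$ such that
\[
D(\xi_1^0)^2<H_f(\xi^0),\qquad Dn_1^2>H_f(n).
\]

\emph{Step 2. The exchange rates.} Let $\psi=e^{-\xi^0\cdot z}\varphi(z\cdot e_0)$ be the eigenfunction for $H_f(\xi^0)$, with $1\le\varphi\le C_2$ and $|\nabla\psi|\le C_2\psi$. Take $\nu\ge2C_2$, and $\mu$ so small that
\[
D(\xi_1^0)^2+2C_2\mu\le H_f(\xi^0),\qquad Dn_1^2-\mu>H_f(n).
\]
The pair $w=(\frac12e^{-\xi_1^0x},\psi)$ satisfies $\cL w\le H_f(\xi^0)w$. For the boundary inequality, note that $\partial_N\psi\ge-\nu\psi/2\ge\nu(w_r-\psi)$. Hence $H_r(\xi_1^0)\le c_f\xi_1^0$, so $c_r\le c_f$. As $W\supset W_f\cap\overline\Pi$, the two shapes have the same trace on the road.

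On the other hand, \eqref{bounds} gives
\[
c(n)\ge\min_{\alpha>0}\max\Big\{\frac{H_f(\alpha n)}\alpha,\ D\alpha n_1^2-\frac\mu\alpha\Big\}.
\]
The function $\alpha\mapsto H_f(\alpha n)$ is strictly convex and $n$ lies on the curve. So the first term has its unique minimum $H_f(n)$ at $\alpha=1$, where the second term is larger. Thus $c(n)>H_f(n)=\max_{z\in W_f}z\cdot n$, and $\widetilde W\supsetneq W_f$. Both sets are invariant under $z\mapsto-z$, so they differ in $\overline\Pi$.
\end{proof}

\section{Propagation with curved roads: Proof of Theorem \ref{curved}}\label{bent}

In view of Section \ref{prelim}, our task is to show that \eqref{lagr} is a local cost.

\subsection{The growth rate at rest}

Set $\Lambda(e)=\sup\{\lambda(\Pi_e,a):a\in\supp\PP\}$.

\begin{lemma}\label{spec}
The function $\Lambda$ is continuous, and $\Lambda(e)=H_e(0)$ for ergodic $e$. If $\Omega'$ is admissible with nonempty boundary, then
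\[
\limsup_{\eps\to0}\ \sup_{a\in\supp\PP}\lambda(\Omega'/\eps,a)\le\sup_{z\in\partial\Omega'}\Lambda(e(z)).
\]
\end{lemma}

\begin{proof}
We use IMS localization \cite{CFKS}. Take functions $\chi_i$ supported in discs of radius $R$, with $\sum\chi_i^2=1$ and $\sum|\nabla\chi_i|^2\le CR^{-2}$. Then $Q(w)\ge\sum Q(\chi_iw)-CR^{-2}\|w\|_2^2$. So, up to an error $CR^{-2}$, $\lambda$ can be computed with test functions supported in one such disc.

If the disc misses the road, it lies in a translate of any given half-plane. If it meets the road, a small rotation about a road point changes the Rayleigh quotient by $o(1)$. So does the straightening of $\partial\Omega'/\eps$ onto its tangent as $\eps\to0$. These errors are uniform in $a$, because $\mathcal A$ is equicontinuous. Since $\supp\PP$ is invariant under translations, this proves the continuity and the inequality.

Let $e$ be ergodic. Almost every orbit $(T_{se}a)_s$ is dense in $\supp\PP$. The function $\lambda(\Pi_e,\cdot)$ is lower semicontinuous and constant on orbits, so it equals $\Lambda(e)$ almost surely. By Lemma \ref{kernel}(iii), it also equals $-L_e(0)=H_e(0)$.
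\end{proof}

\subsection{Typical road points and the upper bound for the cost}

Let $\sigma$ be a finite measure on $\Gamma$ with a positive continuous density. Call $(z,a)\in\Gamma\times\supp\PP$ \emph{regular} if $e(z)$ is ergodic and \eqref{ldp} holds for $a$ in the plane and in $\Pi_{e(z)}$, with the deterministic limits $L_f$ and $L_{e(z)}$. The kernels depend continuously on $(e,a)$, so the functions involved are measurable. By \eqref{erg} and Fubini's theorem, almost every pair is regular.

Fix $\delta>0$. The theorems of Egorov and Lusin provide compact sets $\cG_j$, $j\ge1$, of regular pairs with these properties:
\begin{itemize}
\item the complement of $\cG_j$ has $\sigma\otimes\PP$-measure at most $\delta4^{-j}$;
\item both convergences \eqref{ldp} are uniform over $\cG_j$;
\item $L_{e(z)}$ and $H_{e(z)}$ depend continuously on $(z,a)\in\cG_j$.
\end{itemize}
Let also $\cG_0\subset\supp\PP$ be a set of probability at least $1-\delta$ on which the convergence in the plane is uniform. Put
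\[
Z_{j,\eps}(a)=\{z\in\Gamma:(z,T_{z/\eps}a)\notin\cG_j\},\qquad
\Xi_\eps=\{a\in\cG_0:\sigma(Z_{j,\eps}(a))\le2^{-j}\text{ for all }j\ge1\}.
\]
By stationarity, the expectation of $\sigma(Z_{j,\eps})$ is at most $\delta4^{-j}$. Markov's inequality gives
\begin{equation}\label{prob}
\PP(\Xi_\eps)\ge1-2\delta.
\end{equation}

We now fix an arbitrary sequence $\eps\to0$ and arbitrary $a_\eps\in\Xi_\eps$, and write $Z_{j,\eps}=Z_{j,\eps}(a_\eps)$. The argument is deterministic from here on. As in Section \ref{straight}, the local cost inside $\Omega$ is $L_f$.

Let $\Gamma\setminus\cN$ consist of the points with an ergodic tangent which are Lebesgue points of $z\mapsto L_{e(z)}(c)$ and $z\mapsto H_{e(z)}(p)$ for all rational $c$ and $p$. They are then Lebesgue points for all real $c$ and $p$, by Remark \ref{strips}. The set $\cN$ has length zero.

\begin{lemma}\label{upper}
In the two boundary cases of Definition \ref{cost}, $\limsup_{h\to0}h^{-1}\uA(h,z_h,z_h')\le L(z,V)$.
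\end{lemma}

\begin{proof}
Let $\gamma:[0,t]\to\Gamma$ have constant speed $c>0$. Fix $j$ and $\eta>0$, and then a large $\ell$. For $\theta\in[0,\eps\ell)$, consider the road points $z_i=\gamma(\theta+i\eps\ell)$. Let $b$ be the function in \eqref{b} for $(\Omega/\eps,a_\eps)$. For small $\eps$,
\[
b(\ell,z_i/\eps,z_{i+1}/\eps)\le\begin{cases}\ell\,(L_{e(z_i)}(c)+\eta)&\text{if }z_i\notin Z_{j,\eps},\\ C(1+c^2)\ell&\text{in all cases.}\end{cases}
\]
The first bound comes from the uniform convergence on $\cG_j$ and Lemma \ref{kernel}(v). The second is Lemma \ref{kernel}(i).

Multiply by $\eps$, sum over $i$ and average over $\theta$. The result is at most
\[
\int_0^tL_{e(\gamma)}(c)\,ds+\eta t+C_\gamma2^{-j}+o(1).
\]
Choose $\theta$ for which the sum does not exceed its average, and use \eqref{b} and \eqref{move}. Let $\eps\to0$, and then $\eta\to0$ and $j\to\infty$. For all $\tau>0$ and $\zeta,\zeta'\in\overline\Omega$, we obtain
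\[
\uA(t+\tau,\zeta,\zeta')\le\int_0^tL_{e(\gamma)}(c)\,ds+C\Big(\tau+\frac{\rho(\zeta,\gamma(0))^2+\rho(\zeta',\gamma(t))^2}\tau\Big).
\]

Take $\tau=\kappa h$ and $t=(1-\kappa)h$ with $\kappa$ small, and start $\gamma$ at the road point nearest to $z_h$. If $V\ne0$, move in the direction of $V$ with $c=|V|$, and use that $z$ is a Lebesgue point. If $V=0$, take $c=\kappa$, and use the continuity of $\Lambda$ and the bound $L_e(\kappa)\le-\Lambda(e)+C\kappa$ for ergodic $e$. In both cases the upper limit is at most $L(z,V)+C_V\kappa$. Let $\kappa\to0$.
\end{proof}

\subsection{Records of the Green function and the lower bound for the cost}

Fix $z^\circ\in\Gamma$, and rotate the axes so that $e(z^\circ)=e_1$. For any $\kappa\in(0,1/2)$, there is an admissible epigraph $\Omega'=\{y>g(x)\}$, with $|g'|\le\kappa$, which coincides with $\Omega$ near $z^\circ$. By Lemma \ref{kernel}(iv), replacing $\Omega$ by $\Omega'$ does not change $\lA(h,z_h,z_h')$ for small $h$. In this subsection, $K$, $S_t$ and $X$ refer to $(\Omega'/\eps,a_\eps)$.

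Let $E>\Lambda(e_1)$. By Lemma \ref{spec}, if $\kappa$ is small there is $E_0\in(0,E)$ such that, for small $\eps$,
\begin{equation}\label{specgap}
\lambda(\Omega'/\eps,a_\eps)\le E_0,\qquad\text{and hence}\qquad K(t,\cdot,\cdot)\le Ce^{E_0t}\quad\text{for }t\ge1.
\end{equation}
This already gives $\liminf h^{-1}\lA(h,z_h,z_h')\ge-\Lambda(e_1)$, which settles the case $V=0$.

Assume now that $z^\circ\notin\cN$. Fix $p>0$ and $E>E'>H_{e_1}(p)$; note that $H_{e_1}(p)\ge\Lambda(e_1)$. By \eqref{dom}, there is $\xi$ with $\xi_1=p$ and $H_f(\xi)<E$. Choose $\kappa$ so small that \eqref{specgap} holds, that $\kappa|\xi_2|\le p/2$, and that for every ergodic direction $e$ tangent to $\partial\Omega'$,
\begin{equation}\label{near}
H_e(p)\le E'\quad\Longrightarrow\quad H_e(\xi\cdot e)<E.
\end{equation}
Let $U$ be a compact arc around $z^\circ$ near which $\Omega=\Omega'$. Given $j$, call a road point $z$ of $\Omega'/\eps$ \emph{good} if $\eps z\in U\setminus Z_{j,\eps}$ and $H_{e(\eps z)}(p)\le E'$. Call it \emph{bad} otherwise.

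\begin{lemma}\label{record}
There are a constant $C$ independent of $j$, and constants $C_j$, with the following property. Let $\eps<1/C_j$. Let $z_0,z_1$ be road points with abscissas $x_1\ge x_0+1$, and let $\mathcal B$ be the length of the set of bad points between them. Then
\[
\ln K(t,z_0,z_1)\le Et-\xi\cdot(z_1-z_0)+C\mathcal B+C_j\qquad\text{for all }t\ge1.
\]
\end{lemma}

\begin{proof}
\emph{Step 1. The Green function and its records.} Set
\[
\varphi=\int_0^\infty e^{-Et}K(t,z_0,\cdot)\,dt,\qquad\Theta=\int_0^\infty e^{-Et}S_t1\,dt.
\]
Then $(E-\cL)\varphi=0$ away from $z_0$, and $(E-\cL)\Theta=1$. Use \eqref{specgap} for $\rho\le Ct$ and the Gaussian bound for $\rho\ge Ct$. This shows that $1/E\le\Theta\le C$, that $\varphi\le C$ for $|z-z_0|\ge1/2$, and that $\varphi\to0$ at infinity.

For $|z-z_0|\ge1/2$, the times $t\le1$ contribute at most $Ce^{-\rho(z_0,z)^2/C}$ to $\varphi(z)$. The times $t\ge1$ contribute at least $C^{-1}e^{-C\rho(z_0,z)}$. So $\varphi$ is comparable to the latter contribution, and Lemma \ref{kernel}(ii) gives
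\begin{equation}\label{ellH}
\varphi(z)\le C\varphi(z')\qquad\text{if }|z-z_0|\ge1/2\text{ and }|z-z'|\le3.
\end{equation}
Let $z(x)$ be the road point with abscissa $x$, and put
\[
F(x)=\ln\varphi(z(x))+\xi\cdot(z(x)-z_0),\qquad x\ge x_0+1.
\]
We have $|F(x_0+1)|\le C$. By \eqref{ellH} and the local estimates, $|F'|\le C$. None of these constants depends on $j$.

Call $z(x)$ a \emph{record} if $F(x)=\max_{[x_0+1,x]}F$. We claim that there is $\ell_j$ such that, for $\eps<1/\ell_j$ and any $z_0$,
\begin{equation}\label{claim}
\text{no good point with abscissa larger than }x_0+\ell_j\text{ is a record.}
\end{equation}
The lemma follows from this claim. Indeed, the running maximum of $F$ is Lipschitz and is locally constant off the closed set of records. Hence $F(x_1)\le C(1+\ell_j+\mathcal B)$. Moreover, $K(t,z_0,z_1)\le Ce^{Et}\varphi(z_1)$ by Lemma \ref{kernel}(ii).

\emph{Step 2. A bound behind a record.} Suppose that \eqref{claim} fails. Along a subsequence $\eps\to0$, there are then points $z_0$ and good records $\hat z$ with $|\hat z-z_0|\to\infty$. By compactness, we may assume that $(\eps\hat z,T_{\hat z}a_\eps)\to(z^*,a^*)\in\cG_j$.

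Put $\psi=\varphi/\varphi(\hat z)$, and move the origin to $\hat z$. The road becomes a graph $y=g_\eps(x)$, with $g_\eps(0)=0$ and $|g_\eps'|\le\kappa$. Let
\[
B=\{z\in X:\ x\le0,\ 0\le y-g_\eps(x)\le2\}.
\]
Then
\begin{equation}\label{behind}
\psi\le Ce^{-\xi\cdot z}\qquad\text{in }B\cap\{|z-z_0|\ge1\}.
\end{equation}
For $x\ge x_0+1$, this follows from the record property and \eqref{ellH}. For $x\le x_0+1$, both $\varphi(z)$ and $\xi\cdot(z-z_0)$ are bounded above, while the value of $F$ at the record is at least $-C$.

\emph{Step 3. A global bound.} Let $\Psi$ be the function of Lemma \ref{eigen} in the whole plane, for the growth rate $T_{\hat z}a_\eps$. Since $\hat z$ is good, \eqref{Psi} holds with constants independent of $\eps$. Let $\chi\in[0,1]$ be a smooth function of $y-g_\eps(x)$, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. Set
\[
\overline\psi=C_3\,(0,\chi\Psi)+C_4\,\Theta.
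\]
This pair satisfies the boundary condition. The function $(E-\cL)(0,\chi\Psi)$ is nonnegative outside the layer $1/2\le y-g_\eps(x)\le1$. In that layer it is at least $-C_\eta e^{-\xi\cdot z+\eta|z|}$.

In the part of the layer outside $B$, we have $x>0$, $\xi\cdot z\ge px/2-C$ and $|z|\le2x+1$. Taking $\eta=p/4$, we see that the error is bounded there. Choose $C_3$ large and then $C_4$ large, independently of $\eps$. Then $(E-\cL)\overline\psi\ge0$ in $X\setminus B$. Moreover, by \eqref{behind}, $\overline\psi>\psi$ on the relative boundary of $B$ in $X$. On its upper side this is due to the term $C_3\Psi$, and on its end $x=0$ to the term $C_4\Theta$.

The function $\omega=(\psi-\overline\psi)^+\mathbf 1_{X\setminus B}$ is therefore Lipschitz. It has compact support, because $\psi\to0$ at infinity and $\overline\psi\ge C_4/E$. Multiply $(E-\cL)(\psi-\overline\psi)\le0$ by $\omega$ and integrate. In the exchange term, use $(r-r')(r^+-r'^+)\ge(r^+-r'^+)^2$. We obtain $Q(\omega)+E\|\omega\|_2^2\le0$, so $\omega=0$ by \eqref{specgap}. Consequently, for every $\eta>0$,
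\begin{equation}\label{global}
\psi\le C_\eta\big(1+e^{-\xi\cdot z+\eta|z|}\big)\qquad\text{for }|z-z_0|\ge1.
\end{equation}

\emph{Step 4. The limit.} The translated domains converge to $\Pi_{e^*}$, where $e^*=e(z^*)$, and the pole $z_0$ goes to infinity. A subsequence of $\psi$ converges to a solution $\psi^*$ of $\cL\psi^*=E\psi^*$ for $(\Pi_{e^*},a^*)$. It equals $1$ at the road point $0$, and satisfies \eqref{global} everywhere.

By continuity on $\cG_j$, we have $H_{e^*}(p)\le E'$. So \eqref{near} and the choice of $\xi$ give $\cH(\xi)<E$ in this half-plane. As $\cH$ is even and convex, also $\cH(0)<E$. The pair $(z^*,a^*)$ is regular, so \eqref{tilt} applies to its semigroup $S_t^*$, for the vectors $\xi$ and $0$. For small $\eta$, we obtain
\[
1=\psi^*(0)=e^{-Et}S_t^*\psi^*(0)\le C_\eta\, e^{-\eta t}\qquad\text{for all }t>0.
\]
This is a contradiction, and \eqref{claim} is proved.
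\end{proof}

\begin{proof}[Proof of Theorem \ref{curved}]
We first complete the identification of the local cost. Let $z^\circ\notin\cN$ and $V=ce_1\neq0$. By the symmetry of $K$, we may assume $c>0$. Let $\zeta_h,\zeta_h'$ be the road points nearest to $z_h,z_h'$. Apply Lemma \ref{record} to $\zeta_h/\eps$ and $\zeta_h'/\eps$. Let $\eps\to0$ and then $j\to\infty$. Since $\sigma(Z_{j,\eps})\le2^{-j}$ and $C$ does not depend on $j$, we get, for $t>0$,
\[
\liminf_{\eps\to0}A_\eps(t,\zeta_h,\zeta_h')\ge\xi\cdot(\zeta_h'-\zeta_h)-Et-C\,\big|\{z\in\Gamma\text{ between }\zeta_h\text{ and }\zeta_h':H_{e(z)}(p)>E'\}\big|.
\]
The last term is $o(h)$, because $z^\circ$ is a Lebesgue point and $H_{e_1}(p)<E'$. By \eqref{move} with $\tau=o(h)$,
\[
\liminf_{h\to0}h^{-1}\lA(h,z_h,z_h')\ge pc-E.
\]
The supremum of the right-hand side over $p>0$ and $E>H_{e_1}(p)$ is $L_{e_1}(c)$. Together with Lemma \ref{upper} and the case $V=0$, this shows that \eqref{lagr} is a local cost.

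Propositions \ref{action} and \ref{nonlinear} now give $A_\eps\to A$, as well as (i) and (ii). This holds along every sequence $\eps\to0$, for all $a_\eps\in\Xi_\eps$ and all corresponding reaction terms. The limits are deterministic, so the convergence is uniform over $\Xi_\eps$. As $\delta$ is arbitrary in \eqref{prob}, the convergence holds in probability.

Finally, in an almost periodic hull, every ball for the uniform norm has positive probability. The convergence of $A_\eps$ in probability and \eqref{lip} then give $A_\eps\to A$ for every $a$ in the hull. Proposition \ref{nonlinear} applies to each such $a$.
\end{proof}

\end{document}
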